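\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tH}{\tilde H}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Universal Energy Functionals for Arbitrary Trapped Mixtures in Low Dimensions and Their Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Tan expressed the energy of a smoothly trapped, equal-mass, two-component Fermi gas with zero-range interaction, in one and two dimensions (1D and 2D), as a linear functional of the occupation probabilities of the trap levels. We prove such functionals for every mixture of bosons and fermions, with arbitrary masses and scattering lengths, in every trap obeying the diamagnetic inequality. This includes hard walls, rough potentials, magnetic fields, and spin-orbit coupling. In 2D the functional is exact for all stationary states of finite mean energy, and for all nonstationary ones after averaging over an arbitrarily short time. At a single instant it can fail. We bound its error by the high-energy tail of the state, and show that an interaction quench attains the bound. In 1D the tail of the occupation probabilities gives the contact in every such trap, under a sharp condition on the state.
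\end{abstract}

\maketitle

\section{Introduction}

When the range of the forces in a quantum gas is negligible, the interaction is specified by scattering lengths. Many observables are then linked by the contact, which measures the weight of close pairs \cite{Tan2008,Braaten}. One such relation gives the energy in terms of the momentum distribution, the contact, and the mean trapping energy. Contact relations are known in 1D \cite{Barth} and 2D \cite{WC1}, for bosons and mixtures \cite{WC2,Patu}, and with spin-orbit coupling \cite{SOC}.

Confirming a conjecture of Alhassid, Tan showed for the 3D Fermi gas that the momentum distribution and the trapping energy can both be replaced by the occupation probabilities $n_\nu$ of the trap levels $\epsilon_\nu$ \cite{Tan2011}. Zhang and Tan found the analogs in 1D and 2D \cite{ZT}. With $\hbar=1$, their 2D formula for fermions of mass $m$, scattering length $a$, and contact $\cI$ is
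\begin{equation}\label{eq:ZT}
E=\lim_{\Lambda\to\infty}\Big[\sum_{\epsilon_\nu<\Lambda}\epsilon_\nu n_\nu-\frac{\cI}{4\pi m}\ln\frac{e^{2\gamma}ma^2\Lambda}{2}\Big],
\end{equation}
where $\gamma$ is Euler's constant. Their derivation treats an energy eigenstate in a smooth potential, and it uses Fermi statistics to discard configurations with three close particles. They leave open the cases of more components, unequal masses, and bosons.

They also assert \Eq{eq:ZT} for all finite-energy states. The class of admissible states needs care. Werner and Castin state the momentum-space relation for ``non-pathological'' mixtures of states obeying the contact boundary condition \cite{WC1}. The closest rigorous result we know is that of Moser and Seiringer, for untrapped 3D fermions with one impurity and wave functions in the operator domain of the Hamiltonian $H$ \cite{MS}. Throughout this paper, \emph{finite energy} means only that $E=\langle H\rangle$ is finite.

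Here we treat all the open cases, drop the smoothness of the trap, and find a sharp condition on the state. Label the species by $\sigma$ and the interacting pairs of particles by $\alpha=(ij)$. A pair has reduced mass $\mu_\alpha$, scattering length $a_\alpha$, and contact $\cI_\alpha$. In 2D we put
\begin{equation}
\cC_\alpha=\frac{\cI_\alpha}{8\pi\mu_\alpha},\qquad
B_\alpha=\frac{2e^{-2\gamma}}{\mu_\alpha a_\alpha^2},\qquad
S_\alpha=\frac{\mu_\alpha}{m_i}\ln\frac{m_i}{\mu_\alpha}+\frac{\mu_\alpha}{m_j}\ln\frac{m_j}{\mu_\alpha},
\end{equation}
write $\cC=\sum_\alpha\cC_\alpha$, and define
\begin{equation}\label{eq:F}
F_\Lambda=\sum_{\epsilon_{\sigma\nu}<\Lambda}\epsilon_{\sigma\nu}n_{\sigma\nu}-\sum_\alpha\cC_\alpha\Big(\ln\frac{\Lambda}{B_\alpha}+S_\alpha\Big).
\end{equation}
For equal masses $S_\alpha=\ln2$, and we recover the expression in \Eq{eq:ZT}.

Section~\ref{sec:source} specifies the traps and proves the scaling limit on which the results rest. Section~\ref{sec:H} constructs $H$ in 2D. In Sec.~\ref{sec:2D} we prove, for every pure or mixed finite-energy state, that
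\begin{equation}\label{eq:main}
\limsup_{\Lambda\to\infty}|F_\Lambda-E|\le2\sqrt{\cC\,\cT},\qquad
\cT\equiv\limsup_{M\to\infty}\,(\ln M)\,\langle H\,\one(H>M)\rangle .
\end{equation}
The bound is read as zero if $\cC=0$. In particular, $F_\Lambda\to E$ whenever $\langle|H|\ln(2+|H|)\rangle<\infty$. We also prove, for every finite-energy state evolving under $H$ and every $t_1>0$, that
\begin{equation}\label{eq:avg}
E=\lim_{\Lambda\to\infty}\frac1{t_1}\int_0^{t_1}F_\Lambda(t)\,dt .
\end{equation}
Hence $F_\Lambda\to E$ in every stationary finite-energy state, even if $\cT=\infty$.

In Sec.~\ref{sec:fail} we show that \Eq{eq:main} is an equality, with nonzero error, just after an interaction quench. Thus \Eq{eq:ZT} does not hold for all states of finite mean energy. Moreover, for any $\delta>0$, no function of the occupations and contacts gives the energy of all states with $\cT\le\delta$.

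In 1D the functional is
\begin{equation}\label{eq:1D}
E=\sum_{\sigma\nu}\epsilon_{\sigma\nu}n_{\sigma\nu}-\sum_\alpha\frac{a_\alpha\cI_\alpha}{4\mu_\alpha}.
\end{equation}
This follows directly from the definition of $H$, so the issue is whether the occupations determine the contacts. Let $\cI_\sigma=\sum_{i\in\sigma}\sum_{\alpha\ni i}\cI_\alpha$. We prove
\begin{align}
\lim_{\Lambda\to\infty}\Lambda\sum_{\nu:\,\epsilon_{\sigma\nu}>\Lambda}n_{\sigma\nu}&=\frac{\cI_\sigma}{8\pi m_\sigma}&&\text{(2D)},\label{eq:tail2}\\
\lim_{\Lambda\to\infty}\Lambda^{3/2}\sum_{\nu:\,\epsilon_{\sigma\nu}>\Lambda}n_{\sigma\nu}&=\frac{\cI_\sigma}{6\sqrt2\,\pi m_\sigma^{3/2}}&&\text{(1D)}.\label{eq:tail1}
\end{align}
Equation~\eqref{eq:tail2} holds for all finite-energy states. Equation~\eqref{eq:tail1}, proved in Sec.~\ref{sec:1D}, holds if $\langle\one(H>M)\rangle=o(M^{-3/2})$, and $o$ cannot be replaced by $O$. It remains valid between hard walls, where the tail of the momentum distribution no longer equals the contact \cite{box}. Section~\ref{sec:sum} discusses consequences and limitations.

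\section{Contact Sources in a General Trap}\label{sec:source}

Consider $N$ particles in $d=1$ or $2$ dimensions. Particle $i$ moves in an open set $\Omega_i\subset\mathbb R^d$ and may have finitely many internal states. Our only assumption on its self-adjoint Hamiltonian $h_i$ is that the kernel $k^i_t$ of $e^{-th_i}$ obeys the diamagnetic inequality
\begin{equation}\label{eq:dom}
|k^i_t(\bm r,\bm r')|\le p^i_t(\bm r-\bm r')\equiv\Big(\frac{m_i}{2\pi t}\Big)^{d/2}e^{-m_i|\bm r-\bm r'|^2/2t}
\end{equation}
for all $t>0$, where the left side is a matrix norm. This implies $h_i\ge0$. Kernels and wave functions are extended by zero outside $\Omega_i$.

Equation~\eqref{eq:dom} holds for $h_i=(\bm p-\bm A_i)^2/2m_i+V_i$ with Dirichlet walls, for any locally square-integrable $\bm A_i$ and locally integrable $V_i\ge0$ \cite{HS}. It also holds for smooth Hermitian matrices $\bm A_i$ and $V_i\ge0$ \cite{HSU}, which covers spin-orbit and Rabi couplings. A potential bounded below is included by shifting the zero of energy. By \Eq{eq:tail2}, the resulting bounded shift of the cutoff does not affect the limit of \Eq{eq:F}.

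We treat the particles as distinguishable. All constructions commute with permutations of identical particles, so the results apply to every Bose or Fermi sector. We write $H_0=\sum_ih_i$ and $\bm h=(h_1,\dots,h_N)$. The first sum in \Eq{eq:F} is the mean of
\begin{equation}
K_\Lambda=\sum_ih_i\,\one(h_i<\Lambda),
\end{equation}
and in this form it also makes sense for continuous spectra. The letter $c$ denotes constants that depend on the system but not on the state or on $\Lambda$.

Let $\tau_\alpha$ set $\bm r_i=\bm r_j=\bm R$ and project onto the interacting internal states of the pair. If there are several such states, $a_\alpha$ may be an invertible Hermitian matrix (positive in 2D), and products such as $\cC_\alpha\ln B_\alpha$ stand for the corresponding expectation values in the amplitude $\xi_\alpha$ introduced below.

For $\bm s\in(0,\infty)^N$, the operator $\tau_\alpha e^{-\bm s\cdot\bm h}$ is defined by its kernel. It is bounded because of \Eq{eq:dom}. For free particles, $\tau_\alpha e^{-tH_0}\tau_\alpha^\dagger$ equals $(\mu_\alpha/2\pi t)^{d/2}$ times the propagator of $\bm R$ and the other particles. Therefore, in any trap,
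\begin{equation}\label{eq:tau}
\|\tau_\alpha e^{-tH_0/2}\|^2\le(\mu_\alpha/2\pi t)^{d/2}.
\end{equation}

Given square-integrable amplitudes $\xi_\alpha(\bm R,\{\bm r_l\}_{l\ne i,j})$, define the source $J=\sum_\alpha\tau_\alpha^\dagger\xi_\alpha$. It is not normalizable, but $e^{-\bm s\cdot\bm h}J$ is. So $\omega(\mathcal A)=\|\one(\bm h\in\mathcal A)J\|^2$ is a locally finite measure on $[0,\infty)^N$, and we write $\langle J,f(\bm h)J\rangle=\int f\,d\omega$. Taking $t=1/M$ in \Eq{eq:tau} gives
\begin{equation}\label{eq:growth}
\|\one(H_0\le M)J\|^2\le cM^{d/2}\|\xi\|^2,\qquad\|\xi\|^2\equiv\sum_\alpha\|\xi_\alpha\|^2 .
\end{equation}
For $\lambda>0$ put $L=H_0+\lambda$. By \Eq{eq:growth}, the map $\xi\mapsto L^{-1}J$ is bounded. Its adjoint defines $\tau_\alpha$ on the domain of $H_0$.

We now show that at high energy a source looks like a free pair with opposite momenta. Let $\bm\theta_\alpha\in\mathbb R^N$ have the components $\theta_{\alpha i}=\mu_\alpha/m_i$ and $\theta_{\alpha j}=\mu_\alpha/m_j$, and zeros elsewhere. Put $|\bm u|=\sum_lu_l$. Suppose that $|f(\bm u)|\le c(1+|\bm u|)^{-2}$, and that $f$ is continuous at all but finitely many points of each ray $\{x\bm\theta_\alpha:x\ge0\}$. We claim that
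\begin{equation}\label{eq:scaling}
\lim_{\Lambda\to\infty}\Lambda^{-d/2}\langle J,f(\bm h/\Lambda)J\rangle=\sum_\alpha\|\xi_\alpha\|^2\int_0^\infty f(x\bm\theta_\alpha)\varrho_\alpha(x)\,dx,
\end{equation}
where $\varrho_\alpha=\mu_\alpha/2\pi$ in 2D and $\varrho_\alpha=\pi^{-1}(\mu_\alpha/2x)^{1/2}$ in 1D. By \Eq{eq:growth}, the quantity under the limit is bounded by $c\|\xi\|^2$. The proof has three steps.

\emph{Step 1: the propagator is asymptotically free.} Write $k_t=p_t\kappa_t$, so that $|\kappa_t|\le1$. Take a compact set $G\subset\Omega$ and a unit internal vector $v$. Since $e^{-th}\to1$ strongly as $t\to0$,
\begin{equation}
\int d\bm z\,p_1(\bm z)\int_Gd\bm r\;\one_G(\bm r+\sqrt t\bm z)\,v^\dagger\kappa_t(\bm r,\bm r+\sqrt t\bm z)v\;\longrightarrow\;|G| .
\end{equation}
The integration measure has total mass $|G|$, and the real part of the integrand is at most one. Hence $\mathrm{Re}\,v^\dagger\kappa_tv\to1$ in measure. Because $|\kappa_tv-v|^2\le2-2\,\mathrm{Re}\,v^\dagger\kappa_tv$, the matrix $\kappa_t(\bm r,\bm r+\sqrt t\bm z)$ tends to the identity, locally in measure on $\Omega\times\mathbb R^d$.

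\emph{Step 2: one pair.} Put $t=1/\Lambda$. Between interacting internal states, the kernel of $\tau_\alpha e^{-t\bm s\cdot\bm h}\tau_\alpha^\dagger$ is the tensor product of $k^i_{ts_i}(\bm R,\bm R')$, $k^j_{ts_j}(\bm R,\bm R')$, and the kernels of the other particles. The product $p^i_{ts_i}p^j_{ts_j}$ is $[2\pi t(s_i/m_i+s_j/m_j)]^{-d/2}$ times a normalized Gaussian. With $\bm X=(\bm R,\{\bm r_l\})$ we thus have
\begin{equation}
t^{d/2}\langle\xi_\alpha,\tau_\alpha e^{-t\bm s\cdot\bm h}\tau_\alpha^\dagger\xi_\alpha\rangle
=\Big(\frac{\mu_\alpha}{2\pi\,\bm s\cdot\bm\theta_\alpha}\Big)^{d/2}\int d\bm Z\,d\bm X\,g(\bm Z)\,\xi_\alpha(\bm X)^\dagger\mathcal K_t\,\xi_\alpha(\bm X+\sqrt t\bm Z).
\end{equation}
Here $g$ is a normalized Gaussian independent of $t$, and $\mathcal K_t$ is the tensor product of the matrices $\kappa$. Translations are continuous in $L^2$, so we may drop the shift $\sqrt t\bm Z$ in $\xi_\alpha$. By Step 1 and dominated convergence, the integral tends to $\|\xi_\alpha\|^2$. This proves \Eq{eq:scaling} for one pair and $f=e^{-\bm s\cdot\bm u}$.

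Finite measures on $[0,\infty)^N$ converge weakly if their Laplace transforms converge on $[0,\infty)^N$ to the transform of a finite measure \cite{Kallenberg}. Applying this to $e^{-|\bm u|}\Lambda^{-d/2}\omega(\Lambda\,d\bm u)$ proves the one-pair statement for $f$ of bounded support. By \Eq{eq:growth}, the region $|\bm u|>U$ contributes at most $cU^{d/2-2}\|\xi\|^2$. This removes the restriction on the support.

\emph{Step 3: different pairs.} Let $\omega_\alpha$ and $\omega_\beta$ be the rescaled one-pair measures. The total variation of their cross term on a set $\mathcal A$ is at most $[\omega_\alpha(\mathcal A)\omega_\beta(\mathcal A)]^{1/2}$. Cover $|\bm u|\le U$ by two compact sets, according to which of the two rays is closer. The rays meet only at the origin, which carries no limiting weight. So on each set one factor tends to zero while the other stays bounded. The region $|\bm u|>U$ is controlled as in Step 2, and \Eq{eq:scaling} follows.

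\section{Zero-Range Hamiltonian in 2D}\label{sec:H}

We use the quadratic form of Dell'Antonio, Figari, and Teta \cite{DFT} (see also Refs.~\cite{DR,GH}), with the trap included in $H_0$. Since our traps are more general than theirs, we give the construction. Set
\begin{equation}
\cI_\alpha=4\mu_\alpha^2\|\xi_\alpha\|^2,\qquad\text{so that}\qquad\cC_\alpha=\frac{\mu_\alpha}{2\pi}\|\xi_\alpha\|^2 .
\end{equation}
Write $\langle J,e^{-sH_0}J\rangle=\cC/s-D_1(s)+D_2(s)$, where $D_2$ collects the terms with $\alpha\ne\beta$. By \Eq{eq:tau}, $0\le D_1(s)\le\cC/s$. We also have
\begin{equation}\label{eq:off}
\int_0^\infty|D_2(s)|\,ds\le c\,\cC .
\end{equation}

To prove \Eq{eq:off}, use \Eq{eq:dom} to replace the propagators by free ones and $\xi_\alpha$ by $|\xi_\alpha|$. If $\eta_\alpha$ is the Fourier transform of $|\xi_\alpha|$, each term is at most $c\int d^{2N}p\,|\eta_\alpha\eta_\beta|/\sum_lp_l^2$. For the pairs $(12),(13)$, fix $\bm p_1+\bm p_2+\bm p_3$. For $(12),(34)$, fix $\bm p_1+\bm p_2$ and $\bm p_3+\bm p_4$. In both cases fix also the momenta of all other particles. Then $\eta_\alpha$ depends only on $\bm p_3$, and $\eta_\beta$ only on $\bm p_2$. The kernel $(p_2^2+p_3^2)^{-1}$ is bounded on $L^2(\mathbb R^2)$ by Schur's test, since $\int d^2p'\,[p'(p^2+p'^2)]^{-1}=\pi^2/p$. The Cauchy-Schwarz inequality in the fixed variables finishes the estimate.

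It follows that the limit
\begin{align}
\Gamma(\xi)&\equiv\lim_{t\to0}\Big[\sum_\alpha\cC_\alpha\ln\frac{e^{-\gamma}}{tB_\alpha}-\langle J,e^{-tL}L^{-1}J\rangle\Big]\label{eq:Gdef}\\
&=\sum_\alpha\cC_\alpha\ln\frac{\lambda}{B_\alpha}+\int_0^\infty e^{-\lambda s}[D_1(s)-D_2(s)]\,ds\;\ge\;(\ln\lambda-c_0)\,\cC\label{eq:Gbound}
\end{align}
exists, possibly as $+\infty$, with $c_0$ independent of $\lambda$. Here we used $\int_t^\infty e^{-\lambda s}ds/s=-\gamma-\ln(\lambda t)+O(\lambda t)$. Up to a bounded form, $\Gamma$ is an increasing limit of bounded nonnegative forms, so it is closed.

The finite-energy wave functions are
\begin{equation}\label{eq:decomp}
\Psi=\varphi+L^{-1}J,\qquad Q(\Psi)\equiv\|L^{1/2}\varphi\|^2+\Gamma(\xi)<\infty,
\end{equation}
and their energy is $Q(\Psi)-\lambda\|\Psi\|^2$. The decomposition is unique. Indeed, \Eq{eq:scaling} gives $\langle J,\one(\Lambda<H_0<2\Lambda)L^{-1}J\rangle\to\cC\ln2$, so $L^{-1/2}J$ is normalizable only if $\xi=0$.

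The energy does not depend on $\lambda$. To check this, let $L'=L+W$ and $\Psi_s=L^{-1}J$. The resolvent identity gives $\varphi'=\varphi+L'^{-1}W\Psi_s$ and $\Gamma'-\Gamma=\langle\Psi_s,(W-WL'^{-1}W)\Psi_s\rangle$, so that $Q'=Q+\langle\Psi,W\Psi\rangle$. The same computation shows that a bounded external potential simply adds its mean value.

For $\ln\lambda\ge c_0+1$, the pairs $(\varphi,\xi)$ form a Hilbert space with squared norm $Q$, embedded continuously and injectively in $L^2$. So $Q$ is closed and densely defined, and it is the form of a self-adjoint operator $\tH=H+\lambda$. We fix $\lambda\ge2$ so large that $\Gamma\ge\cC$ and $\tH\ge2$, and write $Q(X,Y)$ for the sesquilinear form.

This $H$ implements the Bethe-Peierls condition. For $\Psi$ in its domain, varying $\varphi$ and $\xi$ gives $L\varphi=\tH\Psi$ and $\Gamma\xi=\tau\varphi$. With \Eq{eq:Gdef} this says $\tau_\alpha e^{-tL}\Psi=(\mu_\alpha/2\pi)\ln(e^{-\gamma}/tB_\alpha)\,\xi_\alpha+o(1)$, tested against amplitudes of finite $\Gamma$. That is the Gaussian average of $\Psi\simeq(\mu_\alpha/\pi)\ln(a_\alpha/r_{ij})\,\xi_\alpha$. Thus $\cI_\alpha$ is normalized as in Ref.~\cite{ZT}.

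We need one further estimate. Let $X$ lie in the spectral subspace $\tH\ge M$. Apply \Eq{eq:Gbound} with $\lambda$ replaced by $M/\ln M$, and use $\|X\|^2\le Q(X)/M$. Uniformly in $X$, as $M\to\infty$,
\begin{equation}\label{eq:highC}
\cC[X]\le\frac{1+o(1)}{\ln M}\,Q(X).
\end{equation}
Since $\cC\le Q$, we also have $\cC[X]\le cQ(X)/\ln M$ for all $M\ge2$.

\section{Universal Energy Functional in 2D}\label{sec:2D}

We write the argument for a normalized pure state and $\Lambda\ge\lambda$. The symbol $r_\Lambda$ denotes any term that tends to zero for each $\Psi$ and is bounded by $cQ(\Psi)$. By dominated convergence, such terms still tend to zero after averaging over a finite-energy ensemble or over a time interval. The Cauchy-Schwarz inequality also holds for ensemble averages, so the proofs cover mixed states.

For the tail of the occupations, note that $\Lambda\|\one(h_i>\Lambda)\varphi\|^2=r_\Lambda$. Equation~\eqref{eq:scaling} with $f=\one(u_i>1)/|\bm u|^2$ gives
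\begin{equation}
\Lambda\|\one(h_i>\Lambda)L^{-1}J\|^2=\sum_{\alpha\ni i}\theta_{\alpha i}\,\cC_\alpha+r_\Lambda .
\end{equation}
Summing over the particles of one species proves \Eq{eq:tail2}.

For the energy, define $w=(K_\Lambda+\lambda)L^{-1}$. This function of $\bm h$ satisfies $0\le w\le1$, and $w=1$ where $H_0<\Lambda$. Since $K_\Lambda$ is bounded, $wJ$ is normalizable. Equation~\eqref{eq:decomp} gives
\begin{equation}\label{eq:expand}
\langle K_\Lambda\rangle+\lambda=\langle\varphi,Lw\varphi\rangle+2\,\mathrm{Re}\langle wJ,\varphi\rangle+\langle J,wL^{-1}J\rangle .
\end{equation}
The first term equals $\|L^{1/2}\varphi\|^2+r_\Lambda$.

In the last term we compare the sharp cutoff with an imaginary-time cutoff, a device used at the one-particle level in Refs.~\cite{Tan2011,ZT}. With $\delta=\lambda/\Lambda$, we have $(w-e^{-L/\Lambda})L^{-1}=\Lambda^{-1}f_\delta(\bm h/\Lambda)$, where
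\begin{equation}
f_\delta(\bm u)=\frac1{|\bm u|+\delta}\bigg[\frac{\sum_lu_l\one(u_l<1)+\delta}{|\bm u|+\delta}-e^{-|\bm u|-\delta}\bigg].
\end{equation}
For $|\bm u|<1$ this is the smooth function $(1-e^{-x})/x$ at $x=|\bm u|+\delta$. It follows that $|f_0|$ and $|f_\delta-f_0|/\delta$ are both bounded by $c(1+|\bm u|)^{-2}$. So \Eq{eq:scaling} applies, and the integral along a ray is
\begin{equation}
\int_0^\infty\frac{dx}{x}\Big[\theta_{\alpha i}\one(\theta_{\alpha i}x<1)+\theta_{\alpha j}\one(\theta_{\alpha j}x<1)-e^{-x}\Big]=\gamma+S_\alpha .
\end{equation}
Next, the bracket in \Eq{eq:Gdef} at $t=1/\Lambda$ differs from $\Gamma$ by $\int_0^te^{-\lambda s}(D_1-D_2)\,ds+O(\lambda t)\,\cC$. By Eqs.~\eqref{eq:off} and \eqref{eq:Gbound}, this is of type $r_\Lambda$. Adding the two pieces, we get
\begin{equation}\label{eq:JwJ}
\langle J,wL^{-1}J\rangle=\sum_\alpha\cC_\alpha\Big(\ln\frac{\Lambda}{B_\alpha}+S_\alpha\Big)-\Gamma(\xi)+r_\Lambda .
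\end{equation}

Now introduce the high-energy part of the singular term,
\begin{equation}
\chi[\Psi]=(1-w)L^{-1}J .
\end{equation}
It is linear in $\Psi$. It has the form \eqref{eq:decomp}, with the same $\xi$ as $\Psi$ and with regular part $-wL^{-1}J$. Therefore $Q(\chi,\Psi)=\Gamma(\xi)-\langle wJ,\varphi\rangle$. Subtracting $E+\lambda=Q(\Psi)$ from \Eq{eq:expand}, we obtain the central identity
\begin{equation}\label{eq:defect}
F_\Lambda-E=-2\,\mathrm{Re}\,Q(\chi[\Psi],\Psi)+r_\Lambda .
\end{equation}
The vector $\chi$ has a small norm and at most logarithmically large energy:
\begin{equation}\label{eq:chi}
\|\chi\|^2\le c\,\cC/\Lambda,\qquad
Q(\chi)=\langle J,w^2L^{-1}J\rangle+\Gamma(\xi)\le\cC\ln\Lambda+cQ(\Psi).
\end{equation}
The first bound follows from \Eq{eq:growth}. The second follows from $w^2\le w$ and \Eq{eq:JwJ}.

To prove \Eq{eq:main}, put $M=\Lambda/\ln\Lambda$ and $P=\one(\tH>M)$. Then
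\begin{align}
|Q(\chi,(1-P)\Psi)|&\le\|\chi\|\,[MQ(\Psi)]^{1/2}\le cQ(\Psi)/\sqrt{\ln\Lambda},\\
|Q(\chi,P\Psi)|^2&\le[\cC\ln\Lambda+cQ(\Psi)]\,Q(P\Psi).
\end{align}
Here $Q(P\Psi)\to0$. Since $\ln M/\ln\Lambda\to1$, the upper limit of $Q(P\Psi)\ln\Lambda$ is $\cT$. Inserting these bounds in \Eq{eq:defect} gives \Eq{eq:main}.

To prove \Eq{eq:avg}, we must show that the time average of $Q(\chi[\Psi(t)],\Psi(t))$ tends to zero. Let $P_k=\one(2^k\le\tH<2^{k+1})$ for $k\ge1$, and put $x_k^2=Q(P_k\Psi)$, so that $\sum_kx_k^2=Q(\Psi)$. For $X=P_kX$ and $Y=P_lY$, Eqs.~\eqref{eq:highC} and \eqref{eq:chi} give
\begin{equation}\label{eq:block}
\frac{|Q(\chi[X],Y)|^2}{Q(X)Q(Y)}\le c\min\Big\{\frac{2^l}{\Lambda},\,1+\frac{\ln\Lambda}{k}\Big\}\le c\Big(1+\frac lk\Big).
\end{equation}
In the last step we use the first entry if $\Lambda\ge2^l$ and the second otherwise.

At fixed $\Lambda$ the map $\chi$ is bounded in the norm $Q^{1/2}$. The time average is therefore $\sum_{kl}b_{kl}$, where $b_{kl}$ is the average of $Q(\chi[P_k\Psi(t)],P_l\Psi(t))$. By the first entry in \Eq{eq:block}, each $b_{kl}$ tends to zero as $\Lambda\to\infty$. It remains to find a summable bound independent of $\Lambda$.

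If $|k-l|\le1$, \Eq{eq:block} gives $|b_{kl}|\le cx_kx_l$. Otherwise write $Q(\chi[X],Y)=\langle X,OY\rangle$, where $O=P_kOP_l$ and $\|O\|\le c\,2^{(k+l)/2}(1+l/k)^{1/2}$. The operator $\bar O=\int_0^{t_1}e^{it\tH}Oe^{-it\tH}dt$ satisfies
\begin{equation}
[\tH,\bar O]=-i\big(e^{it_1\tH}Oe^{-it_1\tH}-O\big),\qquad
\bar O=\pm\int_0^\infty e^{\mp s\tH}[\tH,\bar O]\,e^{\pm s\tH}ds,
\end{equation}
with the upper signs for $k>l$. The two spectral intervals are separated by at least $2^{\max(k,l)-1}$. Hence $\|\bar O\|\le4\|O\|\,2^{-\max(k,l)}$, and
\begin{equation}
|b_{kl}|\le c\,t_1^{-1}\,2^{-\max(k,l)}(1+l/k)^{1/2}x_kx_l .
\end{equation}
The sum of all these bounds is at most $c(1+t_1^{-1})Q(\Psi)$. Dominated convergence, over $k,l$ and over the ensemble, proves \Eq{eq:avg}.

\section{States That Violate the Functional in 2D}\label{sec:fail}

Let $H'$ have the scattering lengths $a'_\alpha=e^{y/2}a_\alpha$, with $y\ne0$. It has the same finite-energy states as $H$, and
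\begin{equation}
Q'=Q+y\,\cC,\qquad F'_\Lambda=F_\Lambda-y\,\cC .
\end{equation}
Take a normalized $\Psi$ with $\cC>0$ in the domain of $H'$, for example an eigenstate, and switch suddenly from $H'$ to $H$. Equation~\eqref{eq:main} for $H'$ gives $F'_\Lambda\to E'=E+y\,\cC$. Therefore
\begin{equation}\label{eq:quench}
\lim_{\Lambda\to\infty}F_\Lambda-E=2y\,\cC .
\end{equation}
The quench changes the energy by $-y\,\cC$, whereas the functional changes by $+y\,\cC$. For the Fermi gas of \Eq{eq:ZT}, the error is $(\cI/\pi m)\ln(a'/a)$.

To find $\cT$ for this state, put $X=\one(\tH>M)\Psi$. By \Eq{eq:highC},
\begin{align}
Q(X)=Q(X,\Psi)&\le\|X\|\,\|(H'+\lambda)\Psi\|+|y|\sqrt{\cC[X]\,\cC}\notag\\
&\le Q(X)^{1/2}\Big[O(M^{-1/2})+|y|\sqrt{(1+o(1))\,\cC/\ln M}\Big].\label{eq:Tq}
\end{align}
Thus $\cT\le y^2\cC$. Equations~\eqref{eq:main} and \eqref{eq:quench} give the reverse inequality. So $\cT=y^2\cC$, and \Eq{eq:main} holds with equality. Neither the logarithm in $\cT$ nor the constant $2$ can be improved.

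A different functional cannot remove the error. Suppose the trap spectra are discrete, and let $\Psi$ be a normalized eigenstate of $H$ with energy $E$ and $\cC>0$. Expand it in Fock states of the trap levels. Since $\Psi$ is not an eigenvector of $H_0$, some Fock state $\Phi$ with $H_0$ eigenvalue $E_\Phi\ne E$ has a coefficient $z\ne0$. Change the phase of that coefficient:
\begin{equation}
\Psi_\vartheta=\Psi+(e^{i\vartheta}-1)z\Phi .
\end{equation}
This leaves the norm and all occupation probabilities unchanged. It also leaves all $\xi_\alpha$ unchanged, because $\Phi$ has no singular part. The energy, however, becomes
\begin{equation}
E_\vartheta=E+|e^{i\vartheta}-1|^2|z|^2(E_\Phi-E).
\end{equation}
We have $Q(X,\Phi)=\langle X,L\Phi\rangle-\sum_\alpha\langle\xi_\alpha[X],\tau_\alpha\Phi\rangle$, so the argument of \Eq{eq:Tq} shows that $\cT[\Phi]<\infty$. Hence $\cT[\Psi_\vartheta]=|e^{i\vartheta}-1|^2|z|^2\,\cT[\Phi]$ tends to zero with $\vartheta$. For every $\delta>0$, the class $\cT\le\delta$ therefore contains states with identical occupations and contacts but different energies.

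\section{Universal Energy Functional in 1D}\label{sec:1D}

For $d=1$, \Eq{eq:growth} gives $\|(H_0+M)^{-1/2}J\|^2\le cM^{-1/2}\|\xi\|^2$. Equivalently,
\begin{equation}\label{eq:trace}
\|\tau_\alpha X\|^2\le cM^{-1/2}\langle X,(H_0+M)X\rangle\qquad(M>0).
\end{equation}
With the usual couplings $g_\alpha=-1/(\mu_\alpha a_\alpha)$, the form sum $H=H_0+\sum_\alpha\tau_\alpha^\dagger g_\alpha\tau_\alpha$ is therefore well defined. For large $\lambda$, the form $Q$ of $\tH=H+\lambda$ is equivalent to that of $L$. Put $\xi_\alpha=-g_\alpha\tau_\alpha\Psi$ and $\cI_\alpha=4\mu_\alpha^2\|\xi_\alpha\|^2$, which again matches Ref.~\cite{ZT}. The interaction energy of a pair is $-a_\alpha\cI_\alpha/4\mu_\alpha$, so \Eq{eq:1D} holds for every finite-energy state.

Now assume that $p(M)\equiv\langle\one(\tH>M)\rangle=o(M^{-3/2})$. Split $\Psi=\Psi_<+\Psi_>$ at $\tH=\Lambda$. The vector $\Psi_<$ is in the domain of $H$, so $\Psi_<=L^{-1}\tH\Psi_<+L^{-1}J[\Psi_<]$. Consequently
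\begin{equation}
\Psi-L^{-1}J[\Psi]=\Psi_>+L^{-1}\tH\Psi_<-L^{-1}J[\Psi_>].
\end{equation}
After projection onto $h_i>\Lambda$, the squared norms of the three terms on the right are at most
\begin{equation}
p(\Lambda),\qquad\frac2{\Lambda^2}\int_0^\Lambda Mp(M)\,dM,\qquad c\Lambda^{-3/2}Q(\Psi_>).
\end{equation}
The last bound uses Eqs.~\eqref{eq:growth} and \eqref{eq:trace}. All three are $o(\Lambda^{-3/2})$, and the same estimates hold for ensemble averages. So \Eq{eq:scaling} gives
\begin{equation}
\lim_{\Lambda\to\infty}\Lambda^{3/2}\langle\one(h_i>\Lambda)\rangle
=\sum_{\alpha\ni i}\|\xi_\alpha\|^2\int_{1/\theta_{\alpha i}}^\infty\frac{\varrho_\alpha(x)}{x^2}\,dx
=\sum_{\alpha\ni i}\frac{\cI_\alpha}{6\sqrt2\,\pi m_i^{3/2}},
\end{equation}
which proves \Eq{eq:tail1}.

A quench again shows that the hypothesis is sharp. Let $\Psi$ have nonzero contact and lie in the domain of $H'$, whose couplings are $g'_\alpha=2g_\alpha$. For $X=\one(M<\tH\le2M)\Psi$, \Eq{eq:trace} gives
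\begin{equation}
M\|X\|^2\le Q(X,\Psi)=\langle X,(H'+\lambda)\Psi\rangle-\sum_\alpha\langle\tau_\alpha X,g_\alpha\tau_\alpha\Psi\rangle\le O(M^{1/4})\,\|X\| .
\end{equation}
Summing over dyadic intervals, we find $p(M)=O(M^{-3/2})$. Yet by \Eq{eq:tail1} for $H'$, the tail of the occupations is four times the value predicted for $H$. A related failure for the momentum tail of lossy 1D Bose gases was found by Bouchoule and Dubail \cite{BD}.

\section{Summary and discussion}\label{sec:sum}

We have proved energy functionals for all zero-range mixtures in 1D and 2D, assuming only the diamagnetic inequality for the trap. Close triples are controlled by \Eq{eq:off} and by the separation of the rays in \Eq{eq:scaling}, so particle statistics play no role. Without a trap, \Eq{eq:F} reduces to the known momentum-space relation \cite{WC2}, with $S_\alpha$ accounting for a cutoff at equal energies instead of equal momenta. In a uniform magnetic field it gives the energy from the Landau-level populations and the contacts, however strongly the levels are mixed.

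The tails \eqref{eq:tail2} and \eqref{eq:tail1} supply one sum of contacts per species. For particles without internal states, identical fermions have no mutual contact. These sums then determine all the contacts needed for one bosonic species, for two or three fermionic species, and for one bosonic with one fermionic species. In these systems the energy is a linear functional of the occupation probabilities alone, on the classes of states identified above.

References~\cite{Tan2011,ZT} propose finding ground-state energies by minimizing the functional under constraints on the occupations. Section~\ref{sec:fail} shows that in 2D it is not enough to require that the occupations come from a finite-energy state. Indeed, for $y<0$ a ground state of $H'$ with $\cC>0$ gives $\lim F_\Lambda=E'+y\,\cC$. This is strictly below the ground-state energy of $H$, because $H'\le H$. By \Eq{eq:avg}, it is enough to require that the occupations and contacts be time averages under $H$.

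Our limits are taken at fixed $N$. We obtain no convergence rate for general traps and no asymptotic formula for individual levels. The method does not settle the 3D problem, where the counterterm grows as $\sqrt\Lambda$ and a leading-order scaling limit is insufficient.

\end{document}
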